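\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate, hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\newtheorem{defn}[subsubsection]{Definition}

\newcommand{\sss}{\subsubsection{}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\leLR}{\leqslant_{LR}}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Left-connectedness of affine Kazhdan--Lusztig cells of balanced Jordan type}
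\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lusztig conjectured that every left cell of an affine Weyl group is connected under left multiplication by simple reflections. We prove this in types $\widetilde C_n$ and $\widetilde D_n$, in every rank, for all cells whose nilpotent orbit has Jordan blocks differing in size by at most one. This covers all square-zero orbits, but it is only part of the conjecture. Along the way, we read off the number of Jordan blocks attached to an arbitrary element from its decreasing subsequences, and we show that in any Coxeter group an element lies below its parabolic patterns in the two-sided order.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\sss Let $(W,S)$ be an affine Weyl group. A subset of $W$ is \emph{left-connected} if any two of its elements are joined by a sequence $x_0,\ldots,x_r$ in the subset with $x_{i+1}x_i^{-1}\in S$. In 1983 Lusztig conjectured that every Kazhdan--Lusztig left cell of $W$ is left-connected \cite{As}. Drawn as a union of alcoves, a two-sided cell would then have the left cells as its connected components.

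The difficulty is that left cells are defined by the $W$-graph, whose edges may join alcoves that are far apart. The conjecture asserts that the edges between neighboring alcoves are enough.

\sss Shi proved the conjecture in type $\widetilde A_n$ \cite{Sh86}. In rank two it can be seen from the explicit descriptions of the cells \cite{Lu85, Gu}. In the other types, the results we know in arbitrary rank concern the two ends of the order on two-sided cells. Notably, Shi treated the lowest two-sided cell \cite{Sh88} and the left cells containing a fully commutative element \cite{Sh06}. The second lowest cell is studied in \cite{Sh11, XZ, Pa}. The based rings and the numbers of left cells are known in great generality \cite{BO, BR}, but they do not record which alcoves are adjacent.

\sss In this paper we prove the conjecture for a family of two-sided cells in types $\widetilde C_n$ and $\widetilde D_n$ which runs through the whole order, and whose size grows with $n$. We do not prove the full conjecture. The other two-sided cells in these types, as well as type $\widetilde B_n$ and the exceptional types, are not treated. Remark \ref{r:limit} identifies the step at which our hypothesis is needed.

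\subsection{Statement of results}

\sss\label{sss:setup} Let $V=\bR^n$. We consider the root systems
$$\Phi=\{\pm e_i\pm e_j,\ \pm 2e_i\}\quad(\text{type } C,\ n\geqslant 2),\qquad\qquad \Phi=\{\pm e_i\pm e_j\}\quad(\text{type } D,\ n\geqslant 4).$$
Let $W$ be generated by the reflections in the hyperplanes $\{\alpha=a\}$, for $\alpha\in\Phi$ and $a\in\bZ$. Write $W_0$ for the finite Weyl group and $A_0$ for the fundamental alcove. We identify $x\in W$ with the alcove $x^{-1}A_0$.

The dual Lie algebra is $\mathfrak{so}_N$, with $N=2n+1$ in type $C$ and $N=2n$ in type $D$. Lusztig \cite{Lu89} constructed a bijection $\bO\mapsto\bc_\bO$ from its nilpotent orbits to the two-sided cells of $W$. We write $\bO(x)$ for the orbit with $x\in\bc_{\bO(x)}$.

\sss Call an orbit \emph{balanced} if the sizes of its Jordan blocks differ by at most one. For each $k$ with $1\leqslant k\leqslant N$ and $k\equiv N \bmod 2$, there is exactly one balanced Jordan type with $k$ blocks. It carries one orbit, or two if it is very even. For instance, in type $\widetilde C_6$ the balanced types are
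$$(13),\quad (5,4^2),\quad (3^3,2^2),\quad (2^6,1),\quad (2^4,1^5),\quad (2^2,1^9),\quad (1^{13}).$$
Every orbit of matrices with square zero is balanced. Our main result is the following.

\begin{introthm}\label{t:main}
Let $W$ be of type $\widetilde C_n$ or $\widetilde D_n$, and let $\bO$ be a balanced orbit. Then every left cell contained in $\bc_\bO$ is left-connected.
\end{introthm}

The proof also produces an explicit ray of alcoves in each of these left cells; see Corollary \ref{c:rays}.

\sss\label{sss:dec} To prove Theorem \ref{t:main} we need to recognize the elements of $\bc_\bO$. Put $\bI=\{\pm1,\ldots,\pm n\}$, and for $p\in V$ set $p_{-i}=-p_i$. Call $p$ \emph{generic} if $p_i-p_j\notin\bZ$ for all distinct $i,j\in\bI$, and in that case let $x(p)\in W$ be its alcove. Fix a generic point $o\in A_0$. Let $\dec(p)$ be the largest number of points of the set
$$\{(p_i+a,\ o_i+a)\ :\ i\in\bI,\ a\in\bZ\}\subset\bR^2$$
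that can be arranged with increasing first coordinates and decreasing second coordinates. This is the length of a longest decreasing subsequence in a periodic signed permutation representing $x(p)$.

\begin{introthm}\label{t:greene}
For every generic $p$, the number of Jordan blocks of $\bO(x(p))$ is the least integer $k\geqslant\dec(p)$ with $k\equiv N\bmod 2$.
\end{introthm}

In type $\widetilde A_n$ the whole Jordan type is given by such a rule \cite{Sh86}. For finite classical Weyl groups, the cells are computed by a Robinson--Schensted algorithm \cite{BV, Ga}. Neither result is used below.

\sss One inequality in Theorem \ref{t:greene} rests on a general fact. For $K\subset S$, let $W^K$ be the set of elements of minimal length in the cosets $uW_K$.

\begin{introthm}\label{t:pattern}
Let $(W,S)$ be any Coxeter system and $K\subset S$. For $z\in W_K$ and $u,u'\in W^K$, one has
$$uzu'^{-1}\leLR z.$$
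\end{introthm}

The point is that the product $uzu'^{-1}$ need not be reduced. In the language of Billey--Braden \cite{BB}, the element $z$ is a \emph{pattern} of $uzu'^{-1}$.

\sss Let us outline the proof of Theorem \ref{t:main}. If $\bO$ has $k$ blocks, Theorem \ref{t:greene} lets us color the coordinates of any point of $\bc_\bO$ with $k$ colors, compatibly with its inversions. The coloring is a direction in $V$, and moving in that direction can only lower the cell. Since a balanced type is the smallest one with $k$ blocks, the cell in fact does not change. So every component of $\bc_\bO$ contains a ray. Far out along the rays we use star operations to join rays of different directions, until there are no more components than left cells.

\subsection{Organization of the paper}

\sss Section \ref{s:recall} lists the results on cells that we use. Section \ref{s:bounds} proves Theorem \ref{t:pattern} and a bound in the opposite direction. These are combined in Section \ref{s:words} to give Theorem \ref{t:greene}. Theorem \ref{t:main} is proved in Section \ref{s:conn}.

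\vspace{.3cm}
\noindent{\bf Conventions and notation.} The Hecke algebra $H$ has standard basis $T_x$, with $(T_s-v)(T_s+v^{-1})=0$. Its Kazhdan--Lusztig basis is $C_x\in T_x+\sum_{y<x}v^{-1}\bZ[v^{-1}]T_y$. The preorder $\leLR$ is generated by declaring $y\leLR x$ when $C_y$ occurs in an element of $HC_xH$, and $\leqslant_L$ is defined likewise using $HC_x$. Thus the identity is the largest element. We write $w_K$ for the longest element of a finite parabolic subgroup $W_K$.

\section{Recollections on cells}\label{s:recall}

\subsection{Overview}

\sss This section contains no new results. We state the known facts in the form in which they will be applied.

\subsection{Cells and alcoves}

\sss The following hold in finite and affine Weyl groups \cite{KL79, Lu87a, Lu03}.
\begin{enumerate}[(K1)]
\item If $\ell(ux)=\ell(u)+\ell(x)$, then $ux\leqslant_L x$.
\item If $y\leqslant_L x$ and $y\sim_{LR}x$, then $y\sim_L x$. Moreover $x\sim_{LR}x^{-1}$.
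\item If $s\in S$ and the left descent sets of $x$ and $sx$ are incomparable, then $x\sim_L sx$. The same holds on the right.
\item In a finite Weyl group, multiplication by the longest element reverses $\leLR$.
\end{enumerate}
A relation $y\leLR x$ in a standard parabolic subgroup remains true in the ambient group.

\sss\label{sss:components} The elements $x$ and $sx$ correspond to adjacent alcoves. The left descents of $x$ are the types of the walls of its alcove that separate it from $A_0$. By (K1), if every hyperplane separating $A_0$ from $x$ also separates $A_0$ from $y$, then $y\leqslant_L x$.

By a \emph{component} of a two-sided cell we mean a maximal left-connected subset. By (K1) and (K2), each component lies in a single left cell. Hence the conjecture holds for a two-sided cell as soon as it has at least as many left cells as components.

\subsection{Nilpotent orbits}

\sss Let $J=\bigoplus_\bc J_\bc$ be Lusztig's asymptotic algebra over $\bC$, and let $\phi:H\to J$ be his homomorphism, with $v$ specialized to a real number greater than $1$. Let $\cB_\bO$ be the Springer fiber of a point of $\bO$. We use the following theorems.
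\begin{enumerate}[(L1)]
\item One has $a(\bc_\bO)=\dim\cB_\bO$ \cite[Theorem 4.8]{Lu89}. Also $a(w_K)=\ell(w_K)$ \cite{Lu03}.
\item One has $\bc_\bO\leLR\bc_{\bO'}$ if and only if $\bO\subset\overline{\bO'}$ \cite[Theorem 4(b)]{Be}.
\item Let $M$ be a simple $H$-module whose Kazhdan--Lusztig parameter \cite{KL87} has nilpotent part in $\bO$. Then $M$ is a quotient of $\phi^*E$ for a simple, finite dimensional $J_{\bc_\bO}$-module $E$; see \cite[Theorem 3.4]{Lu87b} and \cite[\S4]{Lu89}. By the definition of $\phi$, it follows that $C_xM\neq0$ only if $\bc_\bO\leLR x$.
\item The unit of $J_\bc$ is a sum of orthogonal idempotents $t_d$, one for each left cell in $\bc$. If $\bc=\bc_\bO$ and the reductive centralizer $F$ of $\bO$ in the adjoint group is connected, then each $t_dJ_\bc t_d$ is the complexified representation ring of $F$ \cite[Theorem 4]{BO}. In particular it is commutative.
\end{enumerate}
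In (L3), parameters are normalized so that the Steinberg module $T_s\mapsto -v^{-1}$ belongs to the regular orbit.

\sss\label{sss:orbits} We also use some standard facts about $\mathfrak{so}_N$ \cite{CM}. The number of Jordan blocks of an orbit is congruent to $N$ modulo $2$. If $\bO\subset\overline{\bO'}$, then the Jordan type of $\bO$ is dominated by that of $\bO'$, so $\bO$ has at least as many blocks as $\bO'$. If moreover the Jordan types agree, or the Springer fibers have equal dimension, then $\bO=\bO'$. For Jordan type $\lambda$ with transpose $\lambda'$,
\begin{equation}\label{e:dim}
\dim\cB_\bO=\tfrac14\Big(\sum_j(\lambda'_j)^2-\#\{\text{odd parts of }\lambda\}\Big)-\tfrac n2.
\end{equation}

\section{Two bounds on the cell of an element}\label{s:bounds}

\subsection{Overview}

\sss We first bound the cell of an alcove from above, using the hyperplanes through a point. We then bound it from below, using a family of hyperplanes which do not separate it from $A_0$.

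\subsection{Patterns}

\sss The proof of Theorem \ref{t:pattern} combines two known observations. They are the triangularity of Mikado braids, cf. \cite{DG}, and the compatibility of patterns with the Bruhat order, cf. \cite{BB}. We include both arguments.

\begin{proof}[Proof of Theorem \ref{t:pattern}]
For $b\in W$ and $s\in S$, the element $T_{sb}$ equals $T_sT_b$ or $T_s^{-1}T_b$. So if $w=s_1\cdots s_r$ is reduced, then $T_{wb}T_b^{-1}=T_{s_1}^{\pm1}\cdots T_{s_r}^{\pm1}$ for some choice of signs. Expanding, we find for all $a,b\in W$ that
\begin{equation}\label{e:mikado}
T_aT_b^{-1}\in T_{ab^{-1}}+\sum_{y<ab^{-1}}\bZ[v^{\pm1}]\,T_y.
\end{equation}

Next we check that $z\mapsto uzu'^{-1}$ is strictly increasing for the Bruhat order on $W_K$. Let $t\in W_K$ be a reflection with positive root $\beta$, and suppose $z<zt$. Then $z\beta$ is a positive root of $W_K$. Elements of $W^K$ send such roots to positive roots. So $u'\beta$ is positive, and so is $(uzu'^{-1})(u'\beta)=uz\beta$. This says that
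$$uzu'^{-1}<(uzu'^{-1})(u'tu'^{-1})=uztu'^{-1}.$$

Now put $x=uzu'^{-1}$ and write $C_z=\sum_{z'\leqslant z}p_{z',z}T_{z'}$. Since $T_uT_{z'}=T_{uz'}$, the two observations give
$$T_uC_zT_{u'}^{-1}=\sum_{z'\leqslant z}p_{z',z}\,T_{uz'}T_{u'}^{-1}\ \in\ T_x+\sum_{y<x}\bZ[v^{\pm1}]\,T_y.$$
Thus $C_x$ occurs with coefficient one in an element of $HC_zH$.
\end{proof}

\sss Here is the geometric form. Let $W$ be a finite or affine Weyl group acting on $V$; in the finite case, ``alcove'' means ``chamber.'' Define the relative position by $\delta(gA_0,g'A_0)=g^{-1}g'$. For $f\in V$ with stabilizer $W_f$, let $\pr_fA$ be the alcove which has $f$ in its closure and lies in the same chamber of $W_f$ as $A$.

\begin{cor}\label{c:proj}
For any alcoves $A,A'$ and any $f\in V$, one has $\delta(A,A')\leLR\delta(\pr_fA,\pr_fA')$.
\end{cor}

\begin{proof}
We may assume that $f$ lies in the closure of $A_0$, so that $W_f=W_K$. Write $A=z_1u^{-1}A_0$ and $A'=z_2u'^{-1}A_0$, with $z_i\in W_K$ and $u,u'\in W^K$. The projections are $z_1A_0$ and $z_2A_0$. Apply Theorem \ref{t:pattern} to $z=z_1^{-1}z_2$.
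\end{proof}

\subsection{Strips}

\sss We return to the setting of Section \ref{sss:setup}. Let $\Psi\subset\Phi$ be a Levi subsystem, with Weyl group $W_\Psi$. Let $\bO_\Psi$ be the orbit of a regular nilpotent element of the corresponding Levi subalgebra of $\mathfrak{so}_N$. We say that $x$ lies in the \emph{$\Psi$-strip} if no hyperplane $\{\alpha=a\}$ with $\alpha\in\Psi$ separates it from $A_0$. The modules in the next proof are those underlying Lusztig's periodic $W$-graphs \cite{Lu97}.

\begin{prop}\label{p:strip}
\begin{enumerate}[(a)]
\item If $x$ lies in the $\Psi$-strip, then $\bO_\Psi\subset\overline{\bO(x)}$.
\item If the reductive centralizer of $\bO_\Psi$ is connected, then $\bc_{\bO_\Psi}$ contains at least $|W_0/W_\Psi|$ left cells.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W'\subset W$ be the affine Weyl group of $\Psi$. Choose a standard Levi subsystem $\Psi_0$ conjugate to $\Psi$, and put $\Lambda=\bZ\Phi^\vee/\bZ\Psi_0^\vee$. Let $\mathbf M$ be the $H$-module induced, in the Bernstein presentation, from the Steinberg character of $\Psi_0$ twisted by the universal character of $\Lambda$. It is free of rank $|W_0/W_\Psi|$ over $\bC[v^{\pm1}][\Lambda]$. At $v=1$ it becomes $\operatorname{Ind}_{W'}^W\operatorname{sgn}$. For real $v>1$ and a general character of $\Lambda$, it becomes a simple module whose parameter has nilpotent part in $\bO_\Psi$ \cite[\S\S6--7]{KL87}.

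For (a), note that $x$ is strictly shorter than every other element $y\in xW'$. Indeed, the alcove $y^{-1}A_0$ is separated from $A_0$ by a hyperplane of $W'$, and reflecting in that hyperplane shortens $y$. Repeating this, we reach $x$. Now apply $C_x$, at $v=1$, to the generator of $\operatorname{Ind}_{W'}^W\operatorname{sgn}$. The only term contributing to the coset $xW'$ is $x$ itself, so the result is nonzero.

Hence $C_x$ acts on $\mathbf M$ by a nonzero matrix of Laurent polynomials. It therefore acts nontrivially on one of the simple specializations above, and (a) follows from (L3) and (L2).

For (b), take one such specialization. By (L3), there is a simple $J_{\bc_{\bO_\Psi}}$-module $E$ with $\dim E\geqslant|W_0/W_\Psi|$. Each $t_dE$ is zero or a simple $t_dJt_d$-module, so it has dimension at most one by (L4). Thus $\dim E$ is at most the number of left cells.
\end{proof}

\section{Decreasing subsequences and Jordan blocks}\label{s:words}

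\subsection{Overview}

\sss Here we prove Theorem \ref{t:greene}. Throughout the section, $k$ is a positive integer with $k\equiv N\bmod 2$. We show that $\bO(x(p))$ has at most $k$ blocks if $\dec(p)\leqslant k$, and at least $k+2$ blocks otherwise.

\subsection{Words and colorings}

\sss Let $p$ be generic. A \emph{letter} is a pair $(i,a)\in\bI\times\bZ$. It has \emph{index} $i$, \emph{position} $p_i+a$ and \emph{value} $o_i+a$. Listing the letters by position gives a bi-infinite periodic word, in which letters are compared by value. For each $\zeta\in\frac12\bZ$, the \emph{mirror map} $(i,a)\mapsto(-i,2\zeta-a)$ reflects both positions and values in $\zeta$. Letters with the same index appear in increasing order. So the letters of a decreasing subsequence have distinct indices.

Define the finite set of \emph{inversions}
$$E(p)=\{(i,j,a)\in\bI\times\bI\times\bZ\ :\ o_i-o_j<a<p_i-p_j\}.$$
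A triple $(i,j,a)$ is an inversion exactly when the letter $(j,a)$ precedes and exceeds the letter $(i,0)$. Every hyperplane of $W$ separating $o$ from $p$ comes from an inversion. In type $D$, the inversions with $j=-i$ do not correspond to hyperplanes of $W$, but we keep them. In both types,
\begin{equation}\label{e:weak}
E(p)\subset E(p')\quad\Longrightarrow\quad x(p')\leqslant_L x(p).
\end{equation}

\begin{defn}
Let $\bK=\{-\frac{k-1}2,-\frac{k-3}2,\ldots,\frac{k-1}2\}$. A \emph{coloring} is a vector $\eta\in\bK^n\subset V$, extended to $\bI$ by $\eta_{-i}=-\eta_i$. It is \emph{compatible} with $p$ if $\eta_i>\eta_j$ for all $(i,j,a)\in E(p)$.
\end{defn}

\sss\label{sss:type} For a coloring $\eta$ and $c\in\bK$, put $I_c=\{i\in\bI:\eta_i=c\}$ and $m_c=|I_c|$. Let $\Phi_\eta$ be the Levi subsystem of roots vanishing on $\eta$, and put $\bO_\eta=\bO_{\Phi_\eta}$. The Jordan blocks of $\bO_\eta$ have sizes $m_c$ for $c\in\bK\setminus\{0\}$, together with $m_0+1$ in type $C$. (In type $D$, zero is not a color.) So $\bO_\eta$ has at most $k$ blocks.

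If $\eta$ is compatible with $p$, then $x(p)$ lies in the $\Phi_\eta$-strip. Proposition \ref{p:strip} then gives
\begin{equation}\label{e:lower}
\bO_\eta\subset\overline{\bO(x(p))}.
\end{equation}
The next lemma is a symmetric form of Mirsky's theorem \cite{Mi}.

\begin{lemma}\label{l:color}
If $\dec(p)\leqslant k$, then some coloring is compatible with $p$. In particular, $\bO(x(p))$ has at most $k$ blocks.
\end{lemma}

\begin{proof}
Write $i\to j$ if $(i,j,a)\in E(p)$ for some $a$. By periodicity, a directed path with $r$ vertices gives a decreasing subsequence of length $r$. So the largest number $\hgt(i)$ of edges in a path starting at $i$ lies between $0$ and $k-1$.

Put $\xi_i=\frac12(\hgt(i)-\hgt(-i))$. Then $\xi_{-i}=-\xi_i$ and $|\xi_i|\leqslant\frac{k-1}2$. Since $i\to j$ is equivalent to $-j\to-i$, an edge $i\to j$ forces $\xi_i\geqslant\xi_j+1$.

If $\xi_i\in\bK$, set $\eta_i=\xi_i$. Otherwise obtain $\eta_i$ by moving $\xi_i$ a distance $\frac12$ away from zero; if $\xi_i=0$, choose opposite directions for $i$ and $-i$. This defines a coloring. Along an edge $i\to j$, it cannot happen that $\xi_i$ moves down and $\xi_j$ moves up, since this would require $\xi_i\leqslant0\leqslant\xi_j$. Hence $\eta_i>\eta_j$. The last assertion follows from \eqref{e:lower}.
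\end{proof}

\subsection{Signed permutations}

\sss Let $B_l$ be the group of signed permutations $z=(z_1,\ldots,z_l)$. Let $t\in B_l$ be the sign change $(-1,2,\ldots,l)$, and let $D_l\subset B_l$ be the Weyl group of type $D$. The \emph{double} of $z$ is the word $(-z_l,\ldots,-z_1,z_1,\ldots,z_l)$.

We define a preorder $\preceq$ on $B_l$. In type $C$, it is $\leLR$. In type $D$, let $z^\circ$ be whichever of $z$ and $tz$ lies in $D_l$, and put $z\preceq y$ if $z^\circ\leLR y^\circ$ or $z^\circ\leLR ty^\circ t$ in $D_l$. As conjugation by $t$ is a diagram automorphism of $D_l$, this is a preorder, and $z$, $tz$, $zt$ are equivalent.

In both types, $\preceq$ is preserved by the standard inclusions $B_{l'}\subset B_l$. By (K4), it is reversed by $z\mapsto-z$.

\sss\label{sss:relpos} Take $u,u'\in\bR^l$, each having nonzero coordinates with distinct absolute values. List the $2l$ points $\pm(u'_j,u_j)$ by first coordinate, and record the signed ranks of their second coordinates. The result is the double of some $z\in B_l$. Up to inversion, the relative position of the chambers of $u$ and $u'$ is $z$ in type $C$, and is $z^\circ$ or $tz^\circ t$ in type $D$. Corollary \ref{c:proj}, applied in $B_l$ or $D_l$, therefore has two consequences.
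\begin{enumerate}[(P1)]
\item If $y$ arises from $z$ by deleting some entries and standardizing the absolute values of the others, then $z\preceq y$.
\item If the double of $z\in B_r$ has a decreasing subsequence of length $r$ with distinct absolute values, then $z\preceq(r,r-1,\ldots,1)$.
\end{enumerate}
For (P1), take $f$ to be zero on the retained coordinates and general on the others. For (P2), take $f$ to have coordinates $\pm1$, with signs given by the subsequence. Then $W_f$ is a symmetric group, and the two projected chambers are opposite.

\sss Put $h=\frac{k+1}2$ in type $C$ and $h=\frac{k+2}2$ in type $D$. The first move in the following proof is one of those underlying Garfinkle's description of cells \cite{Ga}.

\begin{lemma}\label{l:finite}
Let $z=(y_1,\ldots,y_r,-(r+1),\ldots,-(r+b))$, where $y\in B_r$ satisfies the hypothesis of \textup{(P2)}. If $2b+r\geqslant k+1$, then $z\preceq(-1,-2,\ldots,-h)$.
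\end{lemma}

\begin{proof}
Put $\omega=(r,\ldots,1)$ and $\pi(b,r)=(r,\ldots,1,-(r+1),\ldots,-(r+b))$. By (P2) we have $y\preceq\omega$, so $-\omega\preceq-y$ in $B_r$. Viewed in $B_{r+b}$, this reads $-\pi(b,r)\preceq-z$. Hence $z\preceq\pi(b,r)$.

Suppose $r\geqslant2$. We claim that $\pi(b,r)\preceq\pi(b+1,r-2)$. First change the sign of the first entry, so that the word begins $(-r,r-1,\ldots)$. In type $D$ this is an equivalence by definition. In type $C$ it creates the right descent $t$ and destroys the descent between the first two entries, so it is an equivalence by (K3).

Next perform the moves $(-r,j,j-1)\mapsto(j,-r,j-1)$ for $j=r-1,\ldots,2$ in turn. Each is an equivalence by (K3). We arrive at
$$(r-1,\ldots,2,\,-r,\,1,\,-(r+1),\ldots,-(r+b)).$$
Deleting the entry $1$ gives $\pi(b+1,r-2)$, so the claim follows from (P1).

The claim does not change $2b+r$, so we may assume $r\leqslant1$. If $b\geqslant h$, we conclude by (P1). The only other possibility is that we are in type $D$ with $(b,r)=(h-1,1)$. In that case $\pi(b,r)=t\cdot(-1,\ldots,-h)$.
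\end{proof}

\subsection{Long decreasing subsequences}

\begin{prop}\label{p:long}
If $\dec(p)\geqslant k+1$, then $\bO(x(p))$ has at least $k+2$ blocks.
\end{prop}

\begin{proof}
We first put a decreasing subsequence $\mathsf l_1,\ldots,\mathsf l_{k+1}$ into a standard form. Suppose two of its letters have opposite indices. Choose such a pair $\mathsf l_b,\mathsf l_{b'}$, with $b<b'$ and $b'-b$ minimal. They are exchanged by the mirror map $\mathsf l\mapsto\bar{\mathsf l}$ for some center $\zeta$. After applying this map to the whole subsequence if necessary, we may assume $b\geqslant k+2-b'$. Then
$$\mathsf l_1,\ldots,\mathsf l_b,\quad \mathsf l_{b+1},\ldots,\mathsf l_{b'-1},\quad \bar{\mathsf l}_b,\ldots,\bar{\mathsf l}_1$$
is decreasing, of length $2b+r\geqslant k+1$, where $r=b'-b-1$. Its indices are distinct, and no two of the middle $r$ are opposite. If the original subsequence has no opposite indices, we take $b=0$, $r=k+1$ and $\zeta=0$. In both cases the letters $\mathsf l_j=(i_j,a_j)$, for $1\leqslant j\leqslant l:=b+r$, have distinct $|i_j|$.

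Consider the affine functions $g_j(q)=q_{i_j}+a_j-\zeta$ on $V$, and let $f$ be a general point of their common zero locus. The hyperplanes of $W$ through $f$ are $g_j=\pm g_{j'}$, and also $g_j=0$ in type $C$. So $W_f$ is $B_l$ in type $C$ and $D_l$ in type $D$.

The vectors $(g_j(o))$ and $(g_j(p))$ determine a signed permutation $z$ as in Section \ref{sss:relpos}. Its double is the subword formed by the $\mathsf l_j$ and their mirror images. The middle $r$ letters and their mirror images lie between $\mathsf l_b$ and $\bar{\mathsf l}_b$, both in position and in value. So $z$ has the form required in Lemma \ref{l:finite}.

Corollary \ref{c:proj} and Lemma \ref{l:finite} now give $x(p)\leLR w_K$. Here $W_K$ is a standard parabolic subgroup, equal to $B_h$ or $D_h$ according to the type, whose roots are supported on a set $T$ of $h$ coordinates. By (L2), it remains to show that $\bO(w_K)$ has $k+2$ blocks.

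Let $\Psi$ consist of the roots supported on the complement of $T$ in type $C$. In type $D$, take instead the roots supported on the complement of $T$ together with one element of $T$. Only hyperplanes of $W_K$ separate $w_K$ from $A_0$, so $w_K$ lies in the $\Psi$-strip. Hence $\bO_\Psi\subset\overline{\bO(w_K)}$.

The Jordan type of $\bO_\Psi$ is $(2n-2h+1,1^{2h})$ in type $C$ and $(2n-2h+1,1^{2h-1})$ in type $D$. By \eqref{e:dim}, its Springer fiber has dimension $h^2$ and $h(h-1)$, respectively. This equals $\ell(w_K)$, so $\bO(w_K)=\bO_\Psi$ by (L1). In both types this orbit has $k+2$ blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:greene}]
Let $k$ be as in the theorem. There are at most $k$ blocks by Lemma \ref{l:color}. If $k>2$, there are at least $k$ by Proposition \ref{p:long} applied to $k-2$. If $k\leqslant2$, the same lower bound holds by parity.
\end{proof}

\section{Left-connectedness}\label{s:conn}

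\subsection{Overview}

\sss Fix a balanced orbit $\bO$ with $k$ blocks, and put $\bc=\bc_\bO$. We regard subsets of $W$ as sets of generic points of $V$. We say that a component $\cK$ of $\bc$ \emph{admits} a coloring $\eta$ if $\eta$ is compatible with some point of $\cK$.

We show that every component admits a coloring, and that a coloring is admitted by at most one component. We then give two ways to change the coloring, and finish by counting.

\subsection{Raising}

\begin{lemma}\label{l:admit}
Every point $p\in\bc$ is compatible with some coloring $\eta$, and any such $\eta$ satisfies $\bO_\eta=\bO$.
\end{lemma}

\begin{proof}
Theorem \ref{t:greene} gives $\dec(p)\leqslant k$, so $\eta$ exists by Lemma \ref{l:color}. By \eqref{e:lower} we have $\bO_\eta\subset\overline\bO$, and $\bO_\eta$ has at most $k$ blocks. The balanced partition is dominated by every partition of $N$ with at most $k$ parts. So the two Jordan types agree, and $\bO_\eta=\bO$.
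\end{proof}

The next lemma plays the role of Shi's raising operations in type $\widetilde A_n$ \cite{Sh86}.

\begin{lemma}\label{l:raise}
Let $\cK$ be a component of $\bc$, and let $\eta$ be compatible with $p\in\cK$. If $\eta$ is compatible with $p'$ and $E(p)\subset E(p')$, then $p'\in\cK$. In particular, $\cK$ contains $o+s\eta$ for all large even integers $s$, and no other component admits $\eta$.
\end{lemma}

\begin{proof}
Perturb $p$ and $p'$ so that the segment between them crosses one hyperplane at a time. A generic point $q$ of this segment satisfies $E(p)\subset E(q)\subset E(p')$. The first inclusion gives $x(q)\leqslant_Lx(p)$, by \eqref{e:weak}. The second shows that $\eta$ is compatible with $q$. Then \eqref{e:lower}, Lemma \ref{l:admit} and (L2) give $\bc\leLR x(q)$. So $q\in\bc$ along the whole segment, and $p'\in\cK$.

For large even $s$, the point $p'=o+s\eta$ is generic and satisfies the hypotheses.
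\end{proof}

\begin{rmk}\label{r:limit}
Balance is used in an essential way in Lemma \ref{l:admit}. For other orbits, the inclusion $\bO_\eta\subset\overline\bO$ may be strict, and the argument of Lemma \ref{l:raise} then no longer keeps the ray inside the cell.
\end{rmk}

\subsection{Recoloring}

\sss The following proposition transfers one index between two adjacent color classes. The mechanism is a sequence of star operations, as in the monodromy studied in type $\widetilde A_n$ by Chmutov--Lewis--Pylyavskyy \cite{CLP}. Note that $m_c\geqslant1$ for every nonzero color, since $\bO_\eta$ has exactly $k$ blocks.

\begin{prop}\label{p:recolor}
Suppose $\cK$ admits $\eta$, and let $c$ and $c+1$ be nonzero colors. Assume one of the following.
\begin{enumerate}[(a)]
\item One has $m_{c+1}>m_c$.
\item We are in type $D$, with $c=-\frac12$ and $m_c$ odd.
\end{enumerate}
Then for some $i\in I_{c+1}$, the component $\cK$ admits the coloring $\eta'$ which has $\eta'_{\pm i}=\pm c$ and agrees with $\eta$ elsewhere.
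\end{prop}

\begin{proof}
Put $X=I_{c+1}$, $Y=I_c$ and $I=X\cup Y$. In case (a) the two colors have the same sign, so $I$ is disjoint from $-I$. In case (b) we have $Y=-X$. By the \emph{$I$-word} we mean the subword of letters with index in $I$. Call $(i,j,a)\in E(p)$ an \emph{$I$-inversion} if $i,j\in I$.

Among the points of $\cK$ compatible with $\eta$, choose $p$ with the fewest $I$-inversions. In its $I$-word, the $X$-letters increase and the $Y$-letters increase. Every inverted pair consists of a $Y$-letter followed by a smaller $X$-letter.

\smallskip
\emph{Step 1: separating $I$ from the other colors.} Let $\xi\in V$ be obtained from $\eta$ by replacing the colors $c$ and $c+1$ by their mean, and likewise for their negatives. Let $q$ be any generic point which has the same $I$-word as $p$, and has $q_j$ close to $o_j$ for $j\notin I\cup-I$. For a large even integer $s$, put $\tilde q=q+s\xi$.

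Consider the inversions $(i,j,a)$ of $\tilde q$. There are none with $\xi_i<\xi_j$. Those with $\xi_i>\xi_j$ include all such inversions of $p$. Those with $\xi_i=\xi_j$ are exactly the $I$-inversions of $p$ and their mirror images. So $\eta$ is compatible with $\tilde q$, and $E(p)\subset E(\tilde q)$. By Lemma \ref{l:raise}, $\tilde q\in\cK$. Since $s\xi$ is integral, $q$ and $\tilde q$ have the same positions modulo $\bZ$.

Call $i\in X$ \emph{isolated} if it occurs in no $I$-inversion of $p$. For such an $i$, the description above shows that $\eta'$ is compatible with $\tilde q$. So it suffices to find an isolated index, and we assume that there is none. As the $Y$-letters increase, this implies:
\begin{equation}\label{e:star}
\text{each $X$-letter of the $I$-word is smaller than the nearest $Y$-letter before it.}
\end{equation}

\smallskip
\emph{Step 2: a forbidden triple.} We claim that the $I$-word has no consecutive letters $\mathsf y,\mathsf x,\mathsf x'$ of classes $Y,X,X$ whose indices have three distinct absolute values. Suppose it has. By \eqref{e:star}, their values satisfy $\mathsf x<\mathsf x'<\mathsf y$.

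Choose $q$ in Step 1 so that these three letters have positions very close to one general real number, with all other positions general. This does not alter the $I$-word, because the letters are consecutive and their indices have distinct absolute values. Then $\tilde q$ is very close to a point lying on exactly three hyperplanes, which form an arrangement of type $A_2$. Two of them are walls of the alcove of $\tilde q$. One corresponds to exchanging the first two letters, and the other to exchanging the last two.

Cross the first wall to a point $\tilde q'$, so that $\mathsf y\,\mathsf x\,\mathsf x'$ becomes $\mathsf x\,\mathsf y\,\mathsf x'$. Of the two simple reflections attached to these walls, only the first is a descent at $\tilde q$, and only the second is a descent at $\tilde q'$. By (K3), the two adjacent alcoves lie in the same left cell. So $\tilde q'\in\cK$. We have only removed inversions, so $\eta$ is compatible with $\tilde q'$. But $\tilde q'$ has fewer $I$-inversions than $p$. This contradiction proves the claim.

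\smallskip
\emph{Step 3: case (a).} Since $|X|>|Y|\geqslant1$, the periodic $I$-word has three consecutive letters of classes $Y,X,X$. Their indices are distinct, because $|X|\geqslant2$. No two are opposite, because $I$ is disjoint from $-I$. This contradicts Step 2.

\smallskip
\emph{Step 4: case (b).} For $\zeta\in\{0,\frac12\}$, the two letters of the $I$-word nearest to the position $\zeta$ are mirror images, so they have different classes. Suppose the left one has class $Y$. By \eqref{e:star}, the pair is inverted. Choose $q$ in Step 1 with these two letters very close to $\zeta$, and with all other positions general. Exchanging the two letters crosses only a hyperplane of the form $2q_i\in\bZ$, which is not a wall in type $D$. So we remain in the same alcove and lose an $I$-inversion, against the choice of $p$. Hence the left letter has class $X$ at both centers.

Now consider the letters of the $I$-word with positions in $(0,\frac12)$. They represent each pair of opposite indices in $I$ exactly once, so there are $m_c$ of them. We have shown that the first has class $Y$ and the last has class $X$. Since $m_c$ is odd, the classes cannot alternate. So three consecutive letters among them have classes $Y,X,X$ or $Y,Y,X$. In the second case, their mirror images have classes $Y,X,X$. Both cases contradict Step 2.
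\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let the blocks of $\bO$ have sizes in $\{m,m+1\}$. By Lemma \ref{l:admit}, every component admits a coloring $\eta$ with $\bO_\eta=\bO$. In type $C$, exactly one block size has odd multiplicity, and it must equal $m_0+1$. So in both types, the multiset $\{m_c:c>0\}$ is determined by $\bO$.

If two adjacent positive colors $c,c+1$ have classes of different sizes, we may exchange these sizes by Proposition \ref{p:recolor}(a), applied to $(c,c+1)$ or to $(-c-1,-c)$. Fix one ordering of the multiset, chosen in type $D$ so that $m_{1/2}$ is odd if this is possible. Then every component admits a coloring with these prescribed class sizes. Such colorings form a single orbit of the group of signed permutations.

We claim that a single $W_0$-orbit $\Xi$ of colorings suffices for all components. In type $C$ there is nothing to prove. In type $D$ the prescribed colorings form two $W_0$-orbits, distinguished by the sign of $\eta_1\cdots\eta_n$. If $m_{1/2}$ is odd, Proposition \ref{p:recolor}(b) changes this sign and keeps the class sizes, so either orbit will do. Otherwise the Jordan type is very even. The two $W_0$-orbits then give the two different nilpotent orbits of that type, and only one of them can occur by Lemma \ref{l:admit}. This proves the claim.

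Fix $\eta\in\Xi$ and put $\Psi=\Phi_\eta$, so that $\bO_\Psi=\bO$ and $|\Xi|=|W_0/W_\Psi|$. By Lemma \ref{l:raise}, the cell $\bc$ has at most $|W_0/W_\Psi|$ components.

On the other hand, $\bO$ has at most one odd block size and at most one even block size. Call their multiplicities $a$ and $b$. The reductive centralizer in $SO_N$ is then $SO_a\times Sp_b$, which is connected, and so is its image in the adjoint group. By Proposition \ref{p:strip}(b), the cell $\bc$ has at least $|W_0/W_\Psi|$ left cells. By Section \ref{sss:components}, the components and the left cells coincide.
\end{proof}

\sss Both counts in the proof are therefore equalities, which gives the following parametrization. The resulting number of left cells agrees with the general formula in \cite[Corollary 11.8]{BR}.

\begin{cor}\label{c:rays}
For $\bO$ balanced and $\Xi$ as above, the left cells in $\bc_\bO$ are in bijection with $\Xi$. The left cell attached to $\eta\in\Xi$ is the one containing $o+s\eta$ for all large even integers $s$.
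\end{cor}

\end{document}
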